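# Stable Jones–Roberts waves and the Landau speed limit in a spherical surface condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest-energy rotating states of a dilute Bose–Einstein condensate on a sphere are analysed rigorously within the Gross–Pitaevskii model. For every radius they exist at every angular momentum and form an orbitally stable set. Up to one unit of angular momentum per atom, their energy lies strictly below the Landau line of the Bogoliubov spectrum. Outside a discrete set of radii, rotation sets in through an exactly periodic equatorial wave train, whose nonlinear frequency shift is obtained explicitly. For all sufficiently large radii, the Landau angular speed is proved to be the exact, unattained upper limit of the speeds of the whole family. As the radius grows, the family yields the planar Jones–Roberts waves and vortex dipoles, whose energy is determined up to a vanishing error.

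---

*Introduction.* A quantum fluid acquires momentum through sound, vortices, and the solitary waves that connect the two. In the plane these waves were computed by Jones and Roberts [1]. They are now known to exist as energy minimisers at every momentum [2], to be orbitally stable [3], to travel more slowly than sound [4], and to occur at every subsonic speed [5].

Shell-shaped condensates [6] raise the same questions on a closed, curved surface. Work on the sphere has covered the Bogoliubov spectrum [7], the energetics of vortex pairs [8], and static nonlinear modes [9]. Gelantalis and Sternberg [10] constructed rotating vortex solutions for a small healing length by minimising the energy at fixed angular momentum within a symmetry class. Chen [11] extended their construction to surfaces of revolution.

Cuadra, Villois, Gasenzer and Proment [12] recently computed, for three radii, a branch that runs from an equatorial Bogoliubov mode to a pair of polar vortices. They identified its members as the states of least energy at given angular momentum. From the shape of the computed curves they inferred that the Landau angular speed limits the whole family, and they left its stability for future study.

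In this Letter, we treat the minimising states without any symmetry assumption. We prove existence, stability and the Landau energy bound for every radius, and the speed limit for every sufficiently large radius. We also derive the law governing the onset of rotation and the sharp energy of the dipoles. The planar proof of the speed limit rests on concavity of the dispersion curve, obtained by reflecting across arbitrary parallel lines [2]. A rotating sphere has only one such mirror, and its slowest Bogoliubov mode is supersonic, so a different argument is needed.

*The GP model on a sphere.* We use the units of Ref. [12], in which the sphere has radius $R$ and the Gross–Pitaevskii (GP) equation is

$$
i\partial_t\psi=-\Delta\psi+\eta\psi,\qquad \eta=\rho-1,\quad \rho=|\psi|^2 . \tag{1}
$$

Derivatives and integrals refer to the sphere of radius $R$, with angles $(\phi,\theta)$ and $z=\cos\theta$. The excitation energy and the angular momentum,

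$$
E=\int\Big(|\nabla\psi|^2+\tfrac12\eta^2\Big),\qquad L=\int \mathrm{Im}(\psi^*\partial_\phi\psi), \tag{2}
$$

are conserved. A wave $\psi(\phi-\Omega t,\theta)$ is a critical point of $E-\Omega L$:

$$
i\Omega\,\partial_\phi\psi-\Delta\psi+\eta\psi=0 . \tag{3}
$$

We write $c=R\Omega$ for its speed along the equator, and set

$$
p=L/R,\qquad q=L/L_*,\qquad L_*=4\pi R^2 .
$$

Thus $L_*$ corresponds to one unit of angular momentum for each atom of the uniform state.

The Bogoliubov frequencies [7] give the phase speeds $c_l=R\,\omega_{\rm Bog}(l)/l$ and the Landau speed,

$$
c_l^2=2+\frac2l+\frac{(l+1)^2}{R^2},\qquad c_{\rm L}=R\,\Omega_{\rm L}=\min_{l\ge1}c_l . \tag{4}
$$

Comparing neighbouring values shows that $l$ attains the minimum exactly when

$$
g_{l-1}\le R^2\le g_l,\qquad g_l=\tfrac12l(l+1)(2l+3)=0,5,21,54,110,\dots \tag{5}
$$

We call this index $l_{\rm L}$. It is unique unless $R^2$ is one of the $g_l$. For large radii, $l_{\rm L}\sim R^{2/3}$ and $0<c_{\rm L}^2-2=O(R^{-2/3})$.

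*Rotating solitary waves.* Let $\mathcal E(L)$ be the infimum of $E$ over all complex fields in $H^1$ with angular momentum $L$. We call its minimisers *yrast waves*. As in Eq. (3), the chemical potential is fixed. Each yrast wave is then also a minimiser at its own atom number.

**Theorem 1 (existence and stability).** *For every $R>0$ and $L>0$, yrast waves exist and are smooth solutions of Eq. (3) with $\Omega>0$. The function $\mathcal E$ is continuous and strictly increasing. The set of yrast waves at given $L$ is orbitally stable: any solution of Eq. (1) starting sufficiently close to it in $H^1$ remains as close as prescribed for all times. For $q<1/2$ the density is not axisymmetric.*

**Theorem 2 (Landau line and onset of rotation).** *Let $R>0$.*

*(a) One has*
$$
\mathcal E(L)<\Omega_{\rm L}L\qquad\text{for all }0<L\le L_* . \tag{6}
$$
*As $L\to0$, both $\mathcal E(L)/L$ and the speeds $\Omega$ of the yrast waves tend to $\Omega_{\rm L}$.*

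*(b) Suppose $R^2$ is none of the $g_l$. For small $L$ the yrast wave is unique up to a phase and an azimuthal rotation. It is invariant under rotation by $2\pi/l_{\rm L}$, and*
$$
\mathcal E=\Omega_{\rm L}L-4\pi\kappa q^2+O(q^3),\qquad \Omega=\Omega_{\rm L}-\frac{2\kappa}{R^2}\,q+O(q^2). \tag{7}
$$
*The coefficient $\kappa$, given in Eq. (C4), is positive, and $\kappa\sim 9R/(4\sqrt{2\pi})$ as $R\to\infty$.*

This result corrects two statements of Ref. [12]. First, $\Omega_{\rm L}$ is the supremum of $\mathcal E(L)/L$ along the family, whereas Eq. (9) of that paper writes a minimum. Second, the unequal troughs observed there near $\Omega_{\rm L}$ cannot persist down to $L=0$ at those radii. The limiting wave has $l_{\rm L}$ identical troughs.

Inequality (6) bounds the chords of the dispersion curve from the origin, but the speeds are its slopes. Our main result controls them.

**Theorem 3 (speed limit).** *There is $R_0$ such that, for $R\ge R_0$, every yrast wave with $0<L\le L_*$ satisfies*
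$$
0<\Omega<\Omega_{\rm L}. \tag{8}
$$
*Hence $\Omega_{\rm L}$ is the supremum of the speeds of the family and is not attained.*

The proof has three steps. If the bound failed, some yrast wave would rotate at exactly $\Omega_{\rm L}$, with $E-\Omega_{\rm L}L<0$. A balance of stresses between circles of latitude forces such a wave either to be uniformly weak or to have $q\to1$. The first case contradicts an exact scaling identity, and the second contradicts the sharp energy of a vortex pair.

To describe the waves on large spheres, let $\mathcal E_{\rm pl}(p)$ be the minimal planar energy at momentum $p$. Let $\Gamma$ be the vortex core constant defined in Eq. (D1).

**Theorem 4 (large spheres).** *Consider yrast waves with $R\to\infty$.*

*(a) For fixed $p>0$, $\mathcal E(Rp)\to\mathcal E_{\rm pl}(p)$. Along a subsequence, the waves, recentred at points whose latitude tends to zero, converge locally smoothly to a minimising planar travelling wave of momentum $p$.*

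*(b) If $q\le1$ and $q\to q_0>0$, then $c\to0$ and*
$$
\mathcal E(L)=4\pi\log(2Rq)+2\Gamma+o(1). \tag{9}
$$
*Along a subsequence, the vorticity concentrates at a unit vortex and a unit antivortex on one meridian, at $z=\pm q_0$.*

The range $0<L\le L_*$ thus reaches the polar pair as $R\to\infty$. Within the mirror-symmetric class, the vortex positions in (b) were found in Refs. [10,11]. At $q=1$, Eq. (9) replaces the Rankine estimate $4\pi(\log 2R+1/4)$ of Ref. [12] by $4\pi(\log2R+\Gamma/2\pi)$, where the known core energy gives $\Gamma/2\pi\approx0.38$ [13]. In (a), a single planar wave carries all the energy. On a large sphere, the $l_{\rm L}$-fold symmetry present at onset must therefore break along the family.

*Summary and outlook.* Stable rotating waves of least energy exist on a sphere of any radius, and they lie below the Landau line up to one unit of angular momentum per atom. On large spheres they never reach the Landau speed, and they include periodic wave trains, planar Jones–Roberts waves and vortex dipoles.

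Two questions remain open. Our threshold $R_0$ is not explicit, so at a prescribed radius such as $R=10$ the speed limit is proved only for small $L$, while Theorems 1 and 2 hold in full. We also do not prove that the minimisers form a single continuous curve, or that they coincide everywhere with the branch computed in Ref. [12].

---

## APPENDIX

The appendix proves the four theorems. Auxiliary symbols are local to their section unless stated otherwise, and $C$ denotes constants independent of $R$ and $L$.

### A. Variational approach and stability

The energy bounds the $H^1$ norm and is weakly lower semicontinuous. The functional $L$ is weakly continuous, because $H^1$ embeds compactly in $L^2$. Minimisers therefore exist. Since $L'(\psi)\psi=2L\ne0$, they solve Eq. (3) with a multiplier $\Omega$, and they are smooth by elliptic regularity. Multiplying minimisers by constants, and using the same weak compactness, shows that $\mathcal E$ is continuous on $[0,\infty)$.

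Suppose $L(\psi_n)\to L$ and $E(\psi_n)\to\mathcal E(L)$. Any weak limit is an yrast wave and the gradient norms converge, so the convergence is strong. Equation (1) is globally well posed in $H^1$ [14] and conserves $E$ and $L$. If stability failed, solutions with data approaching the yrast set would, at suitable times, form such a sequence while staying away from that set. This is impossible. The argument is that of Cazenave and Lions [15].

Turning a field continuously upside down preserves $E$ and takes its angular momentum through every value in $[-L,L]$. Hence $\mathcal E$ is nondecreasing, and an yrast wave minimises $E$ among fields of angular momentum at least $L$. Comparison with $t\psi$, $t>1$, gives $\Omega\ge0$.

If $\Omega=0$, the second variation of $E$ is nonnegative on the half-space $L'(\psi)v>0$, and hence everywhere. Every critical point of $E$ on the sphere with this property is constant [16, Theorem 1.3], which contradicts $L>0$. Thus $\Omega>0$. An interval on which $\mathcal E$ is constant would contain a wave with $\Omega=0$, so $\mathcal E$ is strictly increasing.

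Adding a constant to $\psi$ leaves $L$ unchanged. Summing the second variations of $E$ in the directions $1$ and $i$ therefore gives $\int(2\rho-1)\ge0$. If $\rho$ is axisymmetric, $\psi$ lies in the kernel of an axisymmetric elliptic operator, so it is a finite sum $\sum_m f_m(\theta)e^{im\phi}$. Each nonzero $f_m$ solves a linear ordinary differential equation and has isolated zeros. If there were several terms, the product of the two extreme ones would make $\rho$ depend on $\phi$. Hence there is one term, and $L=m\int\rho\ge2\pi R^2$. This proves Theorem 1.

### B. Weakly nonlinear equatorial waves

For $\psi=\sqrt\rho\,e^{iS}$ with single-valued $S$, one has $L=\int\eta\,\partial_\phi S$. The identity $1/\rho=1-\eta+\eta^2/\rho$ gives

$$
E-\Omega_{\rm L}L=X+\int\eta\Big(|\nabla S|^2-\tfrac14|\nabla\eta|^2\Big)+\int\frac{\eta^2|\nabla\eta|^2}{4\rho}, \tag{B1}
$$

$$
X(\eta,S)=\int\Big(\tfrac14|\nabla\eta|^2+\tfrac12\eta^2+|\nabla S|^2-\Omega_{\rm L}\eta\,\partial_\phi S\Big).
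$$

Let $\eta_l$ be the component of $\eta$ of spherical-harmonic degree $l$. Minimising over $S$ mode by mode, and using $|m|\le l$, yields

$$
X\ge\tfrac12\|\eta_0\|_2^2+\tfrac14\sum_{l\ge1}\frac{l}{l+1}\,(c_l^2-c_{\rm L}^2)\,\|\eta_l\|_2^2\ge0 . \tag{B2}
$$

Apart from constant phases, the null modes of $X$ are those with $c_l=c_{\rm L}$ and $|m|=l$.

For the explicit calculations here and in Appendix C, we use derivatives on the unit sphere and write $\langle\cdot\rangle$ for the average. Set $g=R^2$, $l=l_{\rm L}$ and $\varpi=g\Omega_{\rm L}$. Then

$$
\hat E:=\frac{E}{4\pi}=\Big\langle|\nabla\psi|^2+\frac g2\eta^2\Big\rangle,\qquad \frac{\Omega_{\rm L}L}{4\pi}=\varpi q .
$$

Put $w=\sin^l\theta\,e^{il\phi}=u+iv$ and $w^2=u_2+iv_2$. These are spherical harmonics with eigenvalues $\lambda=l(l+1)$ and $\lambda_2=2l(2l+1)$. Define

$$
M_1=\langle u^2\rangle=\frac{(2l)!!}{2(2l+1)!!},\qquad M_2=\langle u_2^2\rangle=\frac{(4l)!!}{2(4l+1)!!},\qquad r^2=\frac14+\frac g{2\lambda},
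$$

with $r>0$. Then $l\varpi=2r\lambda$, and $(\eta,S)=(u,rv)$ is a null mode of $X$.

We have $\nabla w\cdot\nabla w=-l^2w^2$. Also, $u\nabla v-\frac14\nabla v_2$ is divergence-free. The first variation of the averaged cubic term of (B1) at $(u,rv)$, in a direction $(\eta',S')$, is therefore

$$
\langle\eta'(\alpha u_2+Z)+\beta S'v_2\rangle,
$$

where

$$
\alpha=\frac{l^2}2\Big(r^2+\frac14\Big)-\frac{\lambda_2}8,\qquad \beta=\frac{r\lambda_2}2,\qquad Z=\frac g{4\lambda}|\nabla w|^2+\frac18\Delta|w|^2 .
$$

Consider, with $f=f(\theta)$ smooth,

$$
\eta=au+a^2(xu_2+f),\qquad S=arv+a^2yv_2 . \tag{B3}
$$

The second harmonic contributes to the quadratic and cubic terms the amount

$$
a^4M_2\Big[\Big(\frac{\lambda_2}4+\frac g2\Big)x^2+\lambda_2y^2-2l\varpi xy+\alpha x+\beta y\Big].
$$

This is minimal at $y=r\big(\frac{l+1}{2l+1}x-\frac14\big)$, which we always choose. Consequently,

$$
\begin{aligned}
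\hat E-\varpi q={}&a^4M_2\Big(\mu x^2+\gamma x-\frac{r^2\lambda_2}{16}\Big)+a^4\Big\langle Zf+\frac14f(2g-\Delta)f\Big\rangle\\
&+\Big\langle\frac{\eta^2|\nabla\eta|^2}{4\rho}\Big\rangle+O(a^5),
\end{aligned} \tag{B4}
$$

$$
\mu=\frac{l^2(3l+2)-g}{2(2l+1)},\qquad \gamma=\frac{g(3l+2)}{4(l+1)},\qquad q=M_1lra^2+2lM_2xy\,a^4 .
$$

When $f=0$ the error term is absent, because all other cubic products vanish on integration over $\phi$. We also record that

$$
\langle u^2|\nabla u|^2\rangle=\tfrac13\lambda\langle u^4\rangle=\tfrac14\lambda M_2 . \tag{B5}
$$

**Lemma 1.** *For each $p_0$ there is $\kappa_0>0$ such that $\Omega_{\rm L}L-\mathcal E(L)\ge\kappa_0p^2/R$ for $0<p\le p_0$ and all sufficiently large $R$.*

*Proof.* Take $f=0$ and $x=-g/(4l^2)$. Since $\mu\le l^2$ and $\gamma\ge g/2$, we have $\mu x^2+\gamma x\le-g^2/(16l^2)$. Writing $\asymp$ for equality up to bounded factors,

$$
l\asymp|x|\asymp R^{2/3},\qquad M_1\asymp M_2\asymp R^{-1/3},\qquad lr\asymp R,\qquad 0\le xy\le Crx^2 .
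$$

The value $q=p/(4\pi R)$ is thus reached at $a^2\asymp qR^{-2/3}=O(R^{-5/3})$. There $a|x|\to0$, so $|\eta|\le2a\sin^l\theta$ and $|\nabla\eta|\le Cal\sin^{l-1}\theta$. The last average in (B4) is $O(l^2M_2a^4)$. It is negligible compared with the gain $M_2a^4g^2/(16l^2)\asymp Rq^2$. ∎

### C. The Landau line and the onset of rotation

#### 1. Proof of inequality (6)

We use three trial states and write $\hat{\mathcal E}(q)=\mathcal E/4\pi$.

*Polar state.* The field $\sqrt{3q/2}\,\sin\theta\,e^{i\phi}$ gives

$$
\hat{\mathcal E}(q)\le2q+g\big(\tfrac35q^2-q+\tfrac12\big). \tag{C1}
$$

For $\frac12\le q\le1$ the right side is at most $(2+\frac3{10}g)q$. This is less than $\varpi q$ when $l=1,2$. Indeed, $\varpi^2=4+4g$ for $g\le5$, and $\varpi^2=9+3g$ for $5\le g\le21$.

*Two-mode state.* Let $Y=w/\sqrt{2M_1}$, $\sigma=\lambda/(\lambda+g)$ and $0<n\le1/(1+\sigma)$. Set

$$
\psi=\sqrt{1-n(1+\sigma)}+AY-BY^*,\qquad A-B=\sqrt{\sigma n},\quad A+B=\sqrt{(2-\sigma)n}.
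$$

Direct integration gives $q=ln\sqrt{\sigma(2-\sigma)}$ and

$$
\hat E-\varpi q=-\frac{gn^2}2\Big\{(1+\sigma)^2-\langle|Y|^4\rangle\Big[1+\frac{(1-\sigma)^2}2\Big]\Big\}. \tag{C2}
$$

For $l=1$, $\langle|Y|^4\rangle=6/5$ and the brace equals $\frac25(\sigma^2+8\sigma-2)$. It is positive because $\sigma\ge2/7$. For $l=2$, $\langle|Y|^4\rangle=10/7$ and the brace equals $\frac27(\sigma^2+12\sigma-4)$. It is positive for $g\le12$, where $\sigma\ge1/3$.

Since $2\sqrt{\sigma(2-\sigma)}\ge1+\sigma$ on $[\frac15,1]$, these states cover $0<q\le l/2$. Together with (C1), this proves (6) for $g\le12$.

*Wave train.* Take $x=f=0$ and $0<a<1$ in (B3). A rotation by $\pi/l$ reverses the sign of $u$, so $1/\rho$ may be replaced by $1/(1-a^2u^2)$ in (B4). By (B5),

$$
\hat E-\varpi q\le-\frac{M_2a^4}{16}\Big(r^2\lambda_2-\frac\lambda{1-a^2}\Big),\qquad q=M_1lra^2 .
$$

The right side is negative for $a^2<1-\lambda/(r^2\lambda_2)$, that is, for

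$$
\varpi q<Q:=M_1\Big(g-\frac\lambda{4l+2}\Big). \tag{C3}
$$

It remains to treat $g\ge12$ with $\varpi q\ge Q$ and $q\le1$. We use (C1) and the monotonicity of $\mathcal E$.

- For $l=2$, only $q\le\frac12$ is left. There $\hat{\mathcal E}\le1+\frac3{20}g<\frac4{15}(g-\frac35)=Q$.
- For $l=3$, we have $g\ge21$ and $\hat{\mathcal E}\le2+\frac g{10}<\frac8{35}(g-\frac67)=Q$.
- For $l=4$, we have $g\ge54$ and $\hat{\mathcal E}\le2+\frac g{10}<\frac{64}{315}(g-\frac{10}9)=Q$.
- For $l\ge5$, Eq. (5) gives $g\ge22l$ and $g\ge3(l+1)^2$. The quantity $M_1\sqrt l$ increases with $l$ and exceeds $0.4$ at $l=5$. Hence $Q^2>(0.4\times0.98)^2\,22g>3g$, while $\varpi^2=(l+1)^2+2g(l+1)/l<3g$. Thus (C3) already covers all $q\le1$.

This proves (6) for every radius.

#### 2. The limit $L\to0$

Fix $R$ and choose the phase of each yrast wave so that $\int\psi\ge0$. By (6) and the Poincaré inequality, $\psi\to1$ in $H^1$. Expanding about $1$,

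$$
E-\Omega_{\rm L}L=X(2\,\mathrm{Re}\,\psi-2,\ \mathrm{Im}\,\psi)+O(\|\psi-1\|_{H^1}^3).
$$

The quadratic part of $E$ is coercive on the slice $\mathrm{Im}\int\psi=0$, so $\|\psi-1\|_{H^1}^2=O(L)$. Equations (B2) and (6) give $E=\Omega_{\rm L}L+O(L^{3/2})$. Testing Eq. (3) with $\psi-1$ gives $\Omega L=E+O(L^{3/2})$. This completes the proof of Theorem 2(a).

Now suppose that $l_{\rm L}$ is unique. On the slice, the kernel of $X$ is two-dimensional and consists of the multiples of $(u,rv)$ and their rotations. Lyapunov–Schmidt reduction turns the polynomial functional $E-\Omega L$ into an analytic function of $\Omega$ and of the kernel component. By rotation invariance, it depends on that component only through its squared amplitude $a^2$.

The $\Omega$-derivative of the reduced function is $-L$, which equals $-L_*M_1lra^2$ to leading order. The implicit function theorem therefore gives a single curve of small nonconstant solutions, up to rotation, with $\Omega$ and $L$ analytic in $a^2$. The parameter $L$ can replace $a^2$ along this curve. The reduction commutes with rotations, so these solutions inherit the $l$-fold symmetry of the kernel. All yrast waves with small $L$ lie on the curve. Hence $\mathcal E$ is analytic near zero and $\Omega=\mathcal E'(L)$.

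By elliptic regularity, the curve has a smooth expansion $(\eta,S)=a(u,rv)+a^2(\eta',S')+O(a^3)$. Components of $(\eta',S')$ outside the form (B3) do not couple to the cubic term at order $a^4$, and they add a nonnegative amount to $X$. Since the waves are minimisers, the coefficient of $a^4$ in $\hat E-\varpi q$ is the minimum of that in (B4) over $x$ and $f$. Here $\mu>0$, because $g<g_l\le l^2(3l+2)$. Using (B5), we obtain (7) with

$$
\kappa=\frac{M_2\Big[\dfrac{\gamma^2}{4\mu}+\dfrac{g(2l+1)}{16(l+1)}-\dfrac l{32}\Big]+\big\langle Z(2g-\Delta)^{-1}Z\big\rangle}{(M_1lr)^2}. \tag{C4}
$$

The last average is a finite sum over Legendre modes, since $Z$ is a polynomial in $z$.

For $l\ge2$ we have $g>l$, so $\kappa>0$ by inspection. For $l=1$, positivity follows from (C2). As $R\to\infty$, the last average is $O(gM_2)$, and the term $\gamma^2/(4\mu)\sim9g^2/(32l^2)$ dominates. With $M_1\sim\sqrt2M_2\sim\frac14\sqrt{\pi/l}$ and $(lr)^2\sim g/2$, this gives $\kappa\sim9R/(4\sqrt{2\pi})$.

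### D. The vortex dipole

Let $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$ and $\zeta=\mathrm{curl}\,\mathbf j$. Integration by parts gives $L=R^2\int z\,\zeta$. For planar fields on the disc $B_b$ of radius $b$, put

$$
G_\epsilon(V;B_b)=\int_{B_b}\Big(|\nabla V|^2+\frac{(|V|^2-1)^2}{2\epsilon^2}\Big).
$$

Let $V_\varrho$ minimise $G_1(\cdot\,;B_\varrho)$ with boundary value $x/|x|$, where $x$ is a complex coordinate. The limit

$$
\Gamma=\lim_{\varrho\to\infty}\big[G_1(V_\varrho;B_\varrho)-2\pi\log\varrho\big] \tag{D1}
$$

exists [17] and equals the core constant of the radial vortex [18]. We use two known results for fields with $G_\epsilon=O(|\log\epsilon|)$ as $\epsilon\to0$.

- **Compactness** [19]. Along a subsequence, $\zeta\to2\pi\sum_i d_i\delta_{x_i}$ against compactly supported Lipschitz functions, with integer $d_i$. On each open subset, $\liminf G_\epsilon/|\log\epsilon|\ge2\pi\sum|d_i|$, summed over the points it contains.
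- **Core bound** [20]. If $\zeta\to\pm2\pi\delta_0$ on $B_b$, then $G_\epsilon\ge2\pi\log(b/\epsilon)+\Gamma-o(1)$.

Stereographic projection followed by a Möbius map sends the northern hemisphere to the unit disc, with a chosen point at height $z=s\in(0,1]$ going to $x=0$. With $d=2Rs$, the line element and the height become

$$
\frac{d\,|\mathrm dx|}{\Theta},\qquad z=\frac{s(1-|x|^2)}\Theta,\qquad \Theta=1+|x|^2+2\sqrt{1-s^2}\,\mathrm{Re}\,x . \tag{D2}
$$

*Upper bound.* Extend $V_\varrho$ by $x/|x|$. For $d\ge2\varrho$, take $\psi=V_\varrho(dx)$ and reflect it evenly across the equator. By (D2),

$$
E=2G_1(V_\varrho;B_\varrho)+4\pi\log(d/\varrho)+O_\varrho(1/d),\qquad p=2\pi d+O_\varrho(1),
$$

uniformly in $R$. At $s=1$ we have $z=1-O(|x|^2)$, so $L=L_*-O_\varrho(1)$. The remaining values up to $L_*$ are reached by multiplying $\psi$ by $1+O_\varrho(R^{-2})$, at an energy cost $o(1)$. Letting $p$ and then $\varrho$ grow, we find, uniformly for $L\le L_*$,

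$$
\mathcal E(L)\le4\pi\log\frac p{2\pi}+2\Gamma+o(1)\qquad(p\to\infty). \tag{D3}
$$

By monotonicity, $\mathcal E(L)\le C\log(2+p)$ for all $L\le L_*$ and large $R$.

*Lower bound.* Consider any fields with $R\to\infty$, $E\le4\pi\log R+C$ and $q\to q_0>0$. Apply the compactness result in conformal charts of the unit sphere. The limiting degrees sum to zero, their moduli sum to at most two, and they do not all vanish because $q_0>0$. Hence

$$
\zeta\to2\pi(\delta_{\mathbf n_+}-\delta_{\mathbf n_-}),\qquad 2s:=|\mathbf n_+-\mathbf n_-|\ge z(\mathbf n_+)-z(\mathbf n_-)=2q_0 . \tag{D4}
$$

Split the sphere along the great circle that bisects the pair, and use the coordinate (D2) on each half. On $B_b$ we have $\Theta\le(1+b)^2$. The core bound with $\epsilon=(1+b)^2/(2Rs)$ shows that the energy there is at least

$$
2\pi\log(2Rsb)-4\pi\log(1+b)+\Gamma-o(1).
$$

On the annulus $b<|x|<1$, use $|\nabla\psi|^2\ge2\,\mathbf j\cdot\mathbf Y-\rho|\mathbf Y|^2$. Take $\mathbf Y$ to be the rotated gradient of $\log\max(|x|,b)$, oriented with the vortex. Integration by parts, (D4), and $\rho\to1$ in $L^2$ show that the annulus carries energy at least $2\pi\log(1/b)-o(1)$. Adding the two hemispheres and letting $b\to0$ gives

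$$
E\ge4\pi\log(2Rs)+2\Gamma-o(1). \tag{D5}
$$

For yrast waves, (D3)–(D5) prove (9) and force $s=q_0$. The vortices therefore lie on one meridian at $z=\pm q_0$.

To bound the speed, let $\bar\rho$ be the mean density. The energy bound gives $\bar\rho-1=O(\sqrt{\log R}/R)$, and hence

$$
E(\psi)=E(\psi/\sqrt{\bar\rho})+2\pi R^2(\bar\rho-1)^2+o(1).
$$

Applying (D5) to $\psi/\sqrt{\bar\rho}$ and comparing with (9) yields $\bar\rho-1=o(1/R)$. Testing Eq. (3) with $\psi$ now gives

$$
cp=\int\big(|\nabla\psi|^2+\eta^2+\eta\big)\le2E+4\pi R^2(\bar\rho-1)=o(R).
$$

Since $p\sim4\pi Rq_0$, we have $c\to0$. This proves Theorem 4(b).

### E. Stress balance between latitudes

For a solution of Eq. (3), define the following integrals over the circle at height $z$:

$$
e_\theta=\oint(1-z^2)|\partial_z\psi|^2\,\mathrm d\phi,\qquad e_\phi=\oint\frac{|\partial_\phi\psi|^2}{1-z^2}\,\mathrm d\phi,
$$

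$$
e_V=\frac{R^2}2\oint\eta^2\,\mathrm d\phi,\qquad J=\oint\mathrm{Im}(\psi^*\partial_\phi\psi)\,\mathrm d\phi .
$$

With $e=e_\theta+e_\phi+e_V$, we have $E=\int_{-1}^1e\,\mathrm dz$ and $\Omega L=cR\int_{-1}^1J\,\mathrm dz$. Set

$$
h=e_\theta-e_\phi-e_V+cRJ .
$$

Multiplying Eq. (3) by $\partial_z\psi^*$, taking real parts and integrating over $\phi$ gives the first identity below. The second follows from the definition of $h$:

$$
h'=\frac{2z}{1-z^2}\,(e_\theta-e_\phi),\qquad E-\Omega L=\int_{-1}^1(2e_\theta-h)\,\mathrm dz . \tag{E1}
$$

This is a spherical counterpart of the planar Pohozaev identity $E-cp=2\int|\partial_2\psi|^2$ [1,4]. Since $2|z|/(1-z^2)\le1/(1-|z|)$, it implies

$$
|h(z)-h(0)|\le\frac E{1-|z|},\qquad \int_{-1}^1|h-h(0)|\,\mathrm dz\le E . \tag{E2}
$$

**Lemma 2.** *Let $R\to\infty$, and let $\psi$ solve Eq. (3) with $\Omega=\Omega_{\rm L}$ and $0<E\le C\log R$. Then there is an integer $n$ such that $|p-4\pi Rn|\le CE$. If $n=0$, then*

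$$
E-\Omega_{\rm L}L\ge\int_{-1}^1e_\theta\,\mathrm dz-o(E). \tag{E3}
$$

*Proof.* Let $I=\{|z|\le1-R^{-1/4}\}$, and call $z\in I$ *quiet* if $e(z)\le R^{1/2}$. The other points of $I$ have total measure at most $ER^{-1/2}$.

A quiet circle has length at least $R^{7/8}$. Its tangential and potential energy, integrated with respect to arc length, is at most $e/R\le R^{-1/2}$. The one-dimensional Sobolev inequality, applied to $|\psi|-1$, gives $|\eta|\le CR^{-1/4}$ on that circle. Its phase $S$ therefore has a winding number $n$, and $J=2\pi n+\oint\eta\,\partial_\phi S\,\mathrm d\phi$. Now

$$
R\,|\eta\,\partial_\phi S|\le\frac1{\sqrt2}\Big(\frac{R^2\eta^2}2+|\partial_\phi S|^2\Big),
$$

and $c_{\rm L}\to\sqrt2$. Thus $c_{\rm L}R|J-2\pi n|\le(1+o(1))(e_\phi+e_V)$. Uniformly over quiet circles,

$$
-3e\le h-2\pi c_{\rm L}Rn\le e_\theta+o(1)\,e . \tag{E4}
$$

By (E2), $h$ varies by at most $2ER^{1/4}=o(R)$ on $I$. All quiet circles therefore have the same $n$. Some circle with $|z|\le\frac12$ has $e\le E$, which gives $|h(0)-2\pi c_{\rm L}Rn|\le5E$. Integrating the definition of $h$ and using (E2), we obtain $c_{\rm L}p=4\pi c_{\rm L}Rn+O(E)$.

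Suppose $n=0$. The interval $[1-R^{-1/8},1-R^{-1/4}]$ has measure $\frac18\log R$ with respect to $\mathrm dz/(1-z)$. It thus contains a point $z_+$ with

$$
(1-z_+)\,e(z_+)\le8E/\log R .
$$

This point is quiet. Integrating (E1) twice from $z_+$, and discarding the term $-e_\phi$, gives

$$
\int_{z_+}^1h\,\mathrm dz\le(1-z_+)h(z_+)+\int_{z_+}^1\frac{2z}{1+z}\,e_\theta\,\mathrm dz\le\int_{z_+}^1e_\theta\,\mathrm dz+o(E).
$$

The southern cap is treated in the same way. Between the caps, (E4) applies on the quiet circles. On the remaining circles $|h|\le CER^{1/4}$, so they contribute $O(E^2R^{-1/4})=o(E)$. Hence $\int h\le\int e_\theta+o(E)$, and (E1) gives (E3). ∎

### F. The Landau critical angular speed

Suppose that Theorem 3 fails along a sequence $R\to\infty$.

*Reduction to the Landau speed.* Let $\psi_0$ be an yrast wave with $L_0\le L_*$ and speed $\Omega_0\ge\Omega_{\rm L}$. By (6), the function $\mathcal E(L)-\Omega_{\rm L}L$ has a negative minimum on $[0,L_0]$, at some $L_1>0$.

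If $L_1<L_0$, an yrast wave at $L_1$ is a local minimiser of $E-\Omega_{\rm L}L$, so its speed is $\Omega_{\rm L}$. If $L_1=L_0$, comparison with $t\psi_0$, $t<1$, gives $2(\Omega_0-\Omega_{\rm L})L_0\le0$, so $\Omega_0=\Omega_{\rm L}$. In either case there is an yrast wave $\psi$ with

$$
\Omega=\Omega_{\rm L},\qquad 0<L\le L_*,\qquad D:=\Omega_{\rm L}L-E>0 .
$$

*Uniform smallness.* By Appendix D, $E\le C\log(2+p)\le C\log R$. Lemma 2 applies, with $n=0$ or $n=1$ along a subsequence. If $n=1$, then $q\to1$, and Theorem 4(b) gives $c\to0$. This contradicts $c=c_{\rm L}>\sqrt2$.

Thus $n=0$ and $p\le C\log(2+p)$, so $p$ and $E$ are bounded. Since $D>0$, Eq. (E3) forces $\int e_\theta\,\mathrm dz\to0$.

Bounded energy and bounded $c$ give uniform bounds on all derivatives of $\psi$, by elliptic regularity on discs of unit radius. Around any sequence of points, a subsequence therefore converges smoothly to a planar field of finite energy. This limit is constant along the limiting meridians, which are either parallel lines or rays from a point. If its modulus differed from one somewhere, it would do so by a fixed amount on a set of infinite area. This is incompatible with finite potential energy. Therefore

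$$
\|\eta\|_\infty\to0 . \tag{F1}
$$

*Scaling identity.* The sphere is simply connected, so $\psi=\sqrt\rho\,e^{iS}$ with single-valued $S$. Under $(\eta,S)\mapsto(t\eta,tS)$, the angular momentum becomes $t^2L$ and the energy becomes $t^2G(t)$, where

$$
G(t)=\int\Big(\frac{|\nabla\eta|^2}{4(1+t\eta)}+(1+t\eta)|\nabla S|^2+\frac{\eta^2}2\Big).
$$

We have $G(0)=X+\Omega_{\rm L}L$ and $G(1)=E$. Stationarity of $E-\Omega_{\rm L}L$ at $t=1$ gives $G'(1)=2D$. Evaluating $G(0)-G(1)+G'(1)$ directly yields the exact relation

$$
X+3D=\int\frac{\eta^2|\nabla\eta|^2}{4\rho^2}. \tag{F2}
$$

Put $\varepsilon=c_{\rm L}^2-2=O(R^{-2/3})$ and $k_l^2=l(l+1)/R^2$. Split $\eta=\eta_<+\eta_>$, where $\eta_<$ contains the degrees with $k_l^2<2\varepsilon$. Since $\frac l{l+1}(c_l^2-c_{\rm L}^2)\ge k_l^2-\varepsilon$, Eq. (B2) gives

$$
\|\nabla\eta_>\|_2^2\le8X .
$$

The Cauchy–Schwarz inequality and the addition theorem for spherical harmonics give

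$$
\|\nabla\eta_<\|_\infty^2\le\|\eta\|_2^2\sum_{k_l^2<2\varepsilon}k_l^2\,\frac{2l+1}{4\pi R^2}\le C\varepsilon^2\|\eta\|_2^2 .
$$

Moreover, $\|\eta\|_2^2\le2E\le2c_{\rm L}p$. Inserting these bounds in (F2), we find

$$
X+3D\le C\|\eta\|_\infty^2X+CR^{-4/3}p^2 .
$$

By (F1), the first term on the right is at most $X$ for large $R$. Hence $3D\le CR^{-4/3}p^2$. Lemma 1 gives $D\ge\kappa_0p^2/R$, which is a contradiction for large $R$. This proves Theorem 3.

### G. The planar limit

We use the following planar results. Energy and momentum are both twice those of Ref. [2].

- The minimum $\mathcal E_{\rm pl}(p)$ is attained, and it is also the infimum over fields equal to one outside a compact set. It is concave, nondecreasing and unbounded, has slope $\sqrt2$ at zero, and satisfies $\mathcal E_{\rm pl}(p)<\sqrt2\,p$ [2]. Consequently it is strictly increasing and strictly subadditive.
- A nonconstant finite-energy travelling wave $U$ of speed $c\ge0$ has $0<c<\sqrt2$ [4,21]. It approaches a constant as $O(|x|^{-1})$, with gradient $O(|x|^{-2})$. Its momentum $P(U)$ is positive, and $E(U)\ge\mathcal E_{\rm pl}(P(U))$ [2,4].

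Transfer fields equal to one outside a compact set to the sphere through $(x_1,x_2)=(R\phi,Rz)$. This preserves area, gives $L=RP$ exactly, and changes the energy by $o(1)$. Along a subsequence, the energies of the yrast waves therefore tend to some $E_\infty\le\mathcal E_{\rm pl}(p)$. Their speeds are bounded by Theorem 3, so all their derivatives are uniformly bounded.

We adapt the concentration argument of Ref. [2]. Fix $0<\tau<\frac12$. Each point with $|\eta|\ge\tau$ carries a fixed amount of energy in its unit disc. After passing to a subsequence, all such points lie within a bounded distance of finitely many mutually diverging centres. Around these centres, $\psi$ converges to nonconstant planar waves $U_j$, at limiting polar angles $\theta_j$ and with speeds $(\lim c)\sin\theta_j$.

Choose a smooth function $\chi$ that vanishes on $[0,\frac14]$ and equals one on $[\frac12,\infty)$. Write $\mathbf j=\mathbf j_1+\mathbf j_2$ with $\mathbf j_2=\chi(\rho)\nabla S$. Then $\zeta_2=\mathrm{curl}\,\mathbf j_2$ is supported where $\rho\le\frac12$. Integration by parts gives

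$$
p=\int\big(\sin\theta\ \mathbf j_1\cdot\mathbf e_\phi+Rz\,\zeta_2\big),\qquad P(U)=\int_{\mathbb R^2}\big(\mathbf j_1\cdot\mathbf e_1+x_2\zeta_2\big),
$$

where the second formula uses the decay of $U$.

Each $U_j$ has degree zero at infinity, so $\zeta_2$ integrates to exactly zero around each centre. Near a centre, $Rz$ equals a constant plus $x_2\sin\theta_j+o(1)$. Away from the centres, $|\mathbf j_1|=|\eta\nabla S|$ is at most the energy density divided by $\sqrt2(1-\tau)$. Thus

$$
p\le\sum_jP(U_j)\sin\theta_j+\frac{E_\infty-\sum_jE(U_j)}{\sqrt2\,(1-\tau)} . \tag{G1}
$$

Since $E_\infty<\sqrt2\,p$, there is at least one wave $U_1$ for small $\tau$. Keep it fixed as $\tau$ decreases, and put $p_1=P(U_1)\sin\theta_1>0$. Apply subadditivity and $\mathcal E_{\rm pl}(t)\le\sqrt2\,t$ to the other terms of (G1). Letting $\tau\to0$ gives

$$
E(U_1)+\mathcal E_{\rm pl}\big(\max\{p-p_1,0\}\big)\le E_\infty\le\mathcal E_{\rm pl}(p).
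$$

Because $E(U_1)\ge\mathcal E_{\rm pl}(P(U_1))\ge\mathcal E_{\rm pl}(p_1)$, strict subadditivity excludes $p_1<p$. Strict monotonicity then gives $P(U_1)=p_1=p$. Therefore $\sin\theta_1=1$ and $E(U_1)=E_\infty=\mathcal E_{\rm pl}(p)$. This proves Theorem 4(a).
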